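\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\F}{\bm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\ua}{u_\alpha}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Stability of upwind filtered conservation laws]
{A short proof of stability for upwind filtered conservation laws}
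\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the non-local conservation law $\pt u=\dv^\Phi\F(u)$ of
Coclite, Karlsen and Risebro, in which the divergence is replaced by an
upwind average with filter $\Phi$. Their main theorem gives a priori
bounds, $L^1$ contraction and continuous dependence on the filter, and
it leads to an error estimate for the zero filter limit. We give a
short, self-contained proof of these results. When each filter is
replaced by its inverse function, equations with different filters
become integrals against one measure and differ only in the lengths of
their jumps. All the estimates then come from one pointwise inequality,
and the dependence on the filter is read off from Taylor's formula. The
argument yields explicit constants and a sharper stability estimate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

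Conservation laws with a spatially averaged flux are used to describe
sedimentation \cite{BBKT}, crowds \cite{CGL} and road traffic
\cite{BG,CKR24}. A basic question about any such model is whether the
entropy solution of the local equation is recovered as the averaging
kernel concentrates at a point. This can fail \cite{CCS}, and positive
results usually rest on monotonicity assumptions
\cite{BS,CCDKP,CKR24}. Models that treat general fluxes by building
upwinding into the non-local term are studied in \cite{DHL,CKR,KP}.

This paper concerns the model of Coclite, Karlsen and Risebro
\cite{CKR},
\begin{equation}\label{eq:cauchy}
  \pt u=\dv^\Phi\F(u),\qquad u(\cdot,0)=u_0,\qquad x\in\R^d,\ t>0.
\end{equation}
The \emph{filter} $\Phi$ is a non-increasing probability density on
$(0,\infty)$. The operator $\dv^\Phi$, recalled in
Section~\ref{sec:div}, averages Engquist--Osher differences \cite{EO}
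over all directions and distances. The main theorem
\cite[Theorem~3.4]{CKR} consists of a maximum principle, $BV$ and time
regularity bounds, $L^1$ contraction, and the estimate
\begin{equation}\label{eq:intro-stab}
  \norm{u(\cdot,T)-v(\cdot,T)}_{L^1}\le\norm{u_0-v_0}_{L^1}
  +C\Bigl(T\int_0^\infty r\abs{\Phi(r)-\Psi(r)}\,dr\Bigr)^{1/2}
\end{equation}
for solutions $u$ and $v$ with filters $\Phi$ and $\Psi$. For the
filters $\Phi_\alpha(r)=\Phi(r/\alpha)/\alpha$ it leads to convergence,
at the rate $\sqrt{\alpha t}$, to the entropy solution of
$\pt u=\dv\F(u)$ \cite[Theorem~4.2]{CKR}. The argument for
\eqref{eq:intro-stab} in \cite{CKR} derives a non-local entropy
inequality, converts it to weak form, and doubles the space and time
variables in the manner of Kuznetsov \cite{Kuz}. We know of no other
proof.

We prove both theorems by a more direct route. Let $R_\Phi$ be the
inverse function of $\Phi$. Then
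\begin{equation*}
  \dv^\Phi\F(u)(x)=\int\Bigl\{g_\theta\bigl(u(x+R_\Phi(\lambda)\theta)\bigr)
  -g_\theta\bigl(u(x)\bigr)\Bigr\}\,dm(\lambda,\theta),
\end{equation*}
where the functions $g_\theta$ are non-decreasing and the measure $m$
does not depend on $\Phi$. Hence the equations for $u$ and $v$ can be
subtracted under the integral sign, as if the filters were equal. The
filters then enter only through a shift of length $R_\Phi-R_\Psi$. This
shift has integral zero, because both filters have unit mass, so its
effect is of second order. The result is
\begin{equation}\label{eq:intro-sharp}
  \norm{u(\cdot,T)-v(\cdot,T)}_{L^1}\le\norm{u_0-v_0}_{L^1}
  +C\sqrt{T}\,\norm{R_\Phi-R_\Psi}_{L^2(0,\infty)},
\end{equation}
which implies \eqref{eq:intro-stab} and can be much smaller. The proof
takes about a page. It needs no weak formulation, no Kuznetsov
functional and no regularization in time. It also avoids a cancellation
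used in \cite{CKR} that we could not verify, see Remark~\ref{rem:gap}.

The idea of pairing the jumps of two non-local operators is not ours.
The closest work is that of Alibaud, Cifani and Jakobsen \cite{ACJ14},
who change the jump variable inside a doubling of variables to compare
entropy solutions for different fractional Laplacians, adapting ideas
from viscosity solution theory \cite{JK}. Guillen, Mou and
\'Swi\k{e}ch \cite{GMS} use general couplings of L\'evy measures to
prove comparison principles. In their language, $(R_\Phi,R_\Psi)$ is the
monotone coupling of $-\Phi'$ and $-\Psi'$, and
$\norm{R_\Phi-R_\Psi}_{L^2}^2$ is its quadratic cost. The estimates for
general L\'evy measures in \cite{KU,ACJ12} involve the total variation
of the difference of the measures. Here that would be
$\abs{\Phi'-\Psi'}$, which the right-hand side of \eqref{eq:intro-stab}
does not control. Our pointwise inequality is of the Kato type familiar
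from \cite{CJ}, and the average over a spatial shift in the proof of
\eqref{eq:intro-sharp} is what remains of the method of \cite{Kru,Kuz}.

Section~\ref{sec:div} rewrites the operator. Section~\ref{sec:main}
states and proves the main theorem, and Section~\ref{sec:limit} deduces
the zero filter limit. Section~\ref{sec:examples} gives two examples.

\section{Average upwind divergence in jump form}\label{sec:div}

Let $\F:\R\to\R^d$ be Lipschitz continuous with constant $L$, and let
$\F(0)=0$. Let $w$ be a non-negative measure on the unit sphere $\Sd$
with
\begin{equation}\label{eq:w}
  \int_{\Sd}\theta_i\theta_j\,dw(\theta)=\delta_{ij},\qquad
  i,j=1,\dots,d.
\end{equation}
Taking the trace gives $w(\Sd)=d$. A \emph{filter} is a non-negative,
non-increasing function $\Phi$ on $(0,\infty)$ with
$\int_0^\infty\Phi\,dr=1$. We take it to be right-continuous, and we
allow it to be unbounded. The condition $r\Phi(r)\to0$ as $r\to0$, which
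is listed in \cite{CKR}, holds for every filter.

Write $a_+=\max\{a,0\}$, and for $\theta\in\Sd$ put
\begin{equation*}
  g_\theta(a)=\int_0^a\bigl(\theta\cdot\F'(s)\bigr)_+\,ds .
\end{equation*}
Each $g_\theta$ is non-decreasing and $L$-Lipschitz. The increasing and
decreasing parts of $\theta\cdot\F$ are $g_\theta$ and $-g_{-\theta}$.
In polar coordinates, the average upwind divergence of \cite{CKR} is
\begin{equation}\label{eq:def}
\begin{split}
  \dv^\Phi\F(u)(x)=\int_{\Sd}\int_0^\infty
  \Bigl\{&g_\theta(u(x+r\theta))-g_\theta(u(x))\\
  &+g_{-\theta}(u(x-r\theta))-g_{-\theta}(u(x))\Bigr\}
  \,(-d\Phi(r))\,dw(\theta).
\end{split}
\end{equation}
The two lines combine if we replace $w$ by the measure
$\sigma(E)=w(E)+w(-E)$. By \eqref{eq:w} and
$g_\theta-g_{-\theta}=\theta\cdot\F$,
\begin{equation}\label{eq:sigma}
  \sigma(\Sd)=2d,\qquad
  \int_{\Sd}g_\theta(a)\,\theta\,d\sigma(\theta)=\F(a).
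\end{equation}

Define the inverse function of $\Phi$ by
\begin{equation*}
  R_\Phi(\lambda)=\operatorname{meas}\{r>0:\Phi(r)>\lambda\},
  \qquad\lambda>0.
\end{equation*}

\begin{lemma}\label{lem:R}
Let $\Phi$ and $\Psi$ be filters. On $(0,\infty)$, the image of Lebesgue
measure under $R_\Phi$ is $-d\Phi$. Moreover,
\begin{gather}
  \int_0^\infty R_\Phi\,d\lambda=1,\qquad
  \int_0^\infty\abs{R_\Phi-R_\Psi}\,d\lambda
  =\int_0^\infty\abs{\Phi-\Psi}\,dr,\label{eq:R1}\\
  \int_0^\infty(R_\Phi-R_\Psi)^2\,d\lambda
  \le2\int_0^\infty r\abs{\Phi-\Psi}\,dr.\label{eq:R2}
\end{gather}
\end{lemma}

\begin{proof}
For $r,\lambda>0$ we have $r<R_\Phi(\lambda)$ if and only if
$\lambda<\Phi(r)$. Thus $\{R_\Phi>r\}$ has measure $\Phi(r)$, which is
the first claim. Also, $\Phi$ and $R_\Phi$ have the same subgraph in the
$(r,\lambda)$-plane. Computing the area of this subgraph, and of the
region between the graphs of $\Phi$ and $\Psi$, gives \eqref{eq:R1}.
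Integrating $2r$ over the latter region gives
$\int\abs{R_\Phi^2-R_\Psi^2}\,d\lambda=2\int r\abs{\Phi-\Psi}\,dr$.
Since $(a-b)^2\le\abs{a^2-b^2}$ for $a,b\ge0$, \eqref{eq:R2} follows.
\end{proof}

Let $dm=d\lambda\,d\sigma(\theta)$ on $(0,\infty)\times\Sd$. From now on
we suppress the argument $\lambda$. By Lemma~\ref{lem:R}, \eqref{eq:def}
becomes
\begin{equation}\label{eq:jump}
  \dv^\Phi\F(u)(x)=\int\bigl\{g_\theta(u(x+R_\Phi\theta))
  -g_\theta(u(x))\bigr\}\,dm,
  \qquad\text{and}\qquad\int R_\Phi\,dm=2d.
\end{equation}

We write $\norm{\cdot}_1$ for the norm of $L^1(\R^d)$. We say that
$f\in BV$ if the total mass $\abs{f}_{BV}$ of its distributional
gradient is finite; $f$ itself need not be integrable. We use two
standard facts:
\begin{equation}\label{eq:BVfacts}
  \norm{f(\cdot+z)-f}_1\le\abs{z}\abs{f}_{BV},\qquad
  \abs{f}_{BV}=c_d\int_{\Sd}\sup_{h>0}
  \frac{\norm{f(\cdot+h\theta)-f}_1}{h}\,d\theta .
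\end{equation}
In the second, $d\theta$ is surface measure, the supremum is the total
variation of $\theta\cdot\nabla f$, and $c_d$ is defined by
$\abs{p}=c_d\int\abs{\theta\cdot p}\,d\theta$. The first fact and
\eqref{eq:jump} give
\begin{equation}\label{eq:opBV}
  \int_{\R^d}\int\abs{g_\theta(f(x+R_\Phi\theta))-g_\theta(f(x))}
  \,dm\,dx\le2dL\abs{f}_{BV}.
\end{equation}

\section{Upwind filtered conservation laws}\label{sec:main}

Without some restriction at infinity, the integral \eqref{eq:jump} may
diverge. We take all initial data in the Banach space $X$ of uniformly
locally integrable functions, with norm
$\norm{f}_X=\sup_y\int_{\abs{x-y}<1}\abs{f}\,dx$. It contains
$L^p(\R^d)$ for all $1\le p\le\infty$.

\begin{definition}\label{def:sol}
A measurable function $u$ is a \emph{solution} of \eqref{eq:cauchy} if,
for every $T>0$,
\begin{equation}\label{eq:abs}
  x\mapsto\int_0^T\!\!\int\abs{g_\theta(u(x+R_\Phi\theta,t))
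  -g_\theta(u(x,t))}\,dm\,dt\quad\text{belongs to $X$},
\end{equation}
and if, for almost every $x$, we have
$u(x,t)=u_0(x)+\int_0^t\dv^\Phi\F(u)(x,s)\,ds$ for all $t\ge0$.
\end{definition}

A solution is bounded in $X$ on bounded time intervals. Constants are
solutions, and so are spatial translates of solutions. Condition
\eqref{eq:abs} says that the integral in the equation converges
absolutely. For a bounded filter it holds whenever $u$ is bounded in $X$
on bounded time intervals. For any filter it holds when $u(\cdot,t)$ is
Lipschitz or $BV$, locally uniformly in $t$.

\begin{proposition}\label{prop:exist}
Let $\Phi$ be a filter and $u_0\in X$. If $\Phi$ is bounded, or if
$u_0\in BV$, then \eqref{eq:cauchy} has a solution. For bounded $\Phi$
it lies in $C^1([0,\infty);X)$, and also in $C^1([0,\infty);L^\infty)$
when $u_0\in L^\infty$.
\end{proposition}

\begin{proof}[Proof for bounded $\Phi$]
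The integrand in \eqref{eq:jump} vanishes for $\lambda\ge\Phi(0+)$.
Hence $u\mapsto\dv^\Phi\F(u)$ is Lipschitz on $X$ and on $L^\infty$,
with constant $4dL\Phi(0+)$, and Picard's theorem applies.
\end{proof}

Bounded filters are the ones for which \cite{CKR} constructs solutions.
The unbounded case is proved at the end of this section.

\begin{remark}
For bounded data, $\F$ need only be locally Lipschitz. By
\eqref{eq:max} below, it may be modified outside the range of $u_0$.
\end{remark}

The following is \cite[Theorem~3.4]{CKR}, with the addition of explicit
constants and the first inequality in \eqref{eq:stab}.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a filter, and let $u$ be a solution of \eqref{eq:cauchy}.
\begin{itemize}
\item[\textbf{a}] For every $t\ge0$,
\begin{equation}\label{eq:max}
  \essinf u_0\le u(x,t)\le\essup u_0\quad\text{for almost every $x$},
\end{equation}
where the bounds may be infinite. If $u_0\in BV$, then
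\begin{equation}\label{eq:BV}
  \abs{u(\cdot,t)}_{BV}\le\abs{u_0}_{BV},\qquad
  \norm{\pt u(\cdot,t)}_1\le2w(\Sd)L\abs{u_0}_{BV}.
\end{equation}

\item[\textbf{b}] Let $v$ be a solution with the same filter and with
data $v_0$, where $u_0-v_0\in L^1$. Then
\begin{equation}\label{eq:contr}
  \norm{u(\cdot,t)-v(\cdot,t)}_1\le\norm{u_0-v_0}_1,\qquad t\ge0.
\end{equation}
In particular, solutions are unique.

\item[\textbf{c}] Let $v$ be a solution with filter $\Psi$ and data
$v_0$, where $u_0-v_0\in L^1$ and
$B:=\min\{\abs{u_0}_{BV},\abs{v_0}_{BV}\}<\infty$. Then, for $T\ge0$,
\begin{equation}\label{eq:stab}
\begin{split}
  &\norm{u(\cdot,T)-v(\cdot,T)}_1-\norm{u_0-v_0}_1\\
  &\qquad\le2\sqrt2\,d^{3/4}B\sqrt{LT}\,
  \norm{R_\Phi-R_\Psi}_{L^2(0,\infty)}\\
  &\qquad\le4d^{3/4}B\Bigl(LT\int_0^\infty
  r\abs{\Phi(r)-\Psi(r)}\,dr\Bigr)^{1/2}.
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

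All three parts come from the next inequality.

\begin{lemma}\label{lem:kato}
Let $u$ and $v$ be solutions with filters $\Phi$ and $\Psi$, and let
$\eta(a)=a_+$ or $\eta(a)=\abs{a}$. Then, for almost every $(x,t)$,
\begin{equation}\label{eq:kato}
\begin{split}
  \pt\eta(u-v)(x,t)\le\int\Bigl\{
  &\eta\bigl(g_\theta(u(x+R_\Phi\theta,t))
  -g_\theta(v(x+R_\Psi\theta,t))\bigr)\\
  &-\eta\bigl(g_\theta(u(x,t))-g_\theta(v(x,t))\bigr)\Bigr\}\,dm .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Denote the arguments of $\eta$ in the first and second terms on the
right by $J$ and $I$. By \eqref{eq:jump}, $\pt(u-v)=\int(J-I)\,dm$. Let
$s=\eta'(u-v)$, with $\eta'(0)=0$. The chain rule for absolutely
continuous functions gives $\pt\eta(u-v)=\int(sJ-sI)\,dm$. Now
$sJ\le\eta(J)$, and $sI=\eta(I)$ because $g_\theta$ is non-decreasing.
\end{proof}

The integrand in \eqref{eq:kato} is at most $\abs{J-I}$ in absolute
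value, hence at most the sum of the integrands in \eqref{eq:abs} for $u$
and $v$. Together with \eqref{eq:abs} or \eqref{eq:opBV}, this justifies
the uses of Fubini's theorem below.

\begin{proof}[Proof of part \textup{\textbf{b}}]
We show that any two solutions with the same filter satisfy
\begin{equation}\label{eq:plus}
  \norm{(u-v)_+(\cdot,t)}_1\le\norm{(u_0-v_0)_+}_1 .
\end{equation}
Exchanging $u$ and $v$ and adding then gives \eqref{eq:contr}. Put
$R=R_\Phi$, $p=(u-v)_+$ and $q_\theta=(g_\theta(u)-g_\theta(v))_+$, so
that $0\le q_\theta\le Lp$. Then \eqref{eq:kato} reads
\begin{equation*}
  \pt p(x,t)\le\int\{q_\theta(x+R\theta,t)-q_\theta(x,t)\}\,dm .
\end{equation*}
The right-hand side formally has integral zero in $x$. Since $p$ is not
yet known to be integrable, we use a weight. For $\delta>0$ let
\begin{equation*}
  \psi(x)=e^{-\delta\abs{x}},\qquad
  W(y,t)=\int_{\R^d}p(x,t)\psi(x-y)\,dx .
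\end{equation*}
As $\int\abs{f}\psi(\cdot-y)\,dx\le C_\delta\norm{f}_X$, the function
$W$ is bounded on bounded time intervals.

If $\delta R\le1$, set $h=0$ and note that
$\psi(x-R\theta)-\psi(x)\le(e^{\delta R}-1)\psi(x)\le2\delta R\,\psi(x)$.
If $\delta R>1$, set $h=R\theta$. In both cases
$\psi(x-R\theta)-\psi(x)\le2\delta R\,\psi(x-h)$. Multiply the
inequality for $p$ by $\psi(x-y)$, integrate, and move the shift onto
$\psi$. This gives
\begin{equation*}
  W(\cdot,t)\le W(\cdot,0)+\int_0^tPW(\cdot,s)\,ds,\qquad
  Pf(y):=2\delta L\int f(y+h)\,R\,dm .
\end{equation*}
By \eqref{eq:jump}, $P$ is convolution with a non-negative measure of
mass $4dL\delta$. Iterating, and using that $W$ is bounded, we get
$W(\cdot,t)\le\sum_{n\ge0}t^nP^nW(\cdot,0)/n!$. Integration in $y$
yields $\norm{p(\cdot,t)}_1\le e^{4dL\delta t}\norm{p(\cdot,0)}_1$, and
$\delta\to0$ proves \eqref{eq:plus}.
\end{proof}

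\begin{proof}[Proof of part \textup{\textbf{a}}]
Comparing $u$ with constant solutions in \eqref{eq:plus} gives
\eqref{eq:max}. Comparing $u$ with its translates in \eqref{eq:contr},
and using \eqref{eq:BVfacts}, gives the first bound in \eqref{eq:BV}.
The second then follows from \eqref{eq:opBV}, since $w(\Sd)=d$.
\end{proof}

\begin{proof}[Proof of part \textup{\textbf{c}}]
Suppose first that $u_0=v_0$. Put $\rho=R_\Phi-R_\Psi$. By
\eqref{eq:R1}, $\rho$ is integrable and
\begin{equation}\label{eq:meanzero}
  \int_0^\infty\rho\,d\lambda=0 .
\end{equation}
For $z\in\R^d$ define
\begin{align*}
  H(z,t)&=\norm{u(\cdot+z,t)-v(\cdot,t)}_1,\\
  G_\theta(z,t)&=\norm{g_\theta(u(\cdot+z,t))-g_\theta(v(\cdot,t))}_1 .
\end{align*}
By \eqref{eq:BV} and \eqref{eq:BVfacts}, these functions are finite and
Lipschitz in $z$, with constants $B$ and $LB$ respectively.

Apply \eqref{eq:kato} with $\eta=\abs{\cdot}$ to the solutions
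$u(\cdot+z,\cdot)$ and $v$, and integrate in $x$ and $t$. In the first
term on the right, substitute $x\mapsto x-R_\Psi\theta$. The result is
\begin{equation}\label{eq:H}
  H(z,T)\le H(z,0)+\int_0^T\!\!\int
  \bigl\{G_\theta(z+\rho\theta,t)-G_\theta(z,t)\bigr\}\,dm\,dt .
\end{equation}

We average \eqref{eq:H} against the Gaussian
$\omega_\eps(z)=(2\pi\eps^2)^{-d/2}e^{-\abs{z}^2/2\eps^2}$. It satisfies
$\int\abs{z}\omega_\eps\,dz\le\sqrt d\,\eps$ and
$\norm{\theta\cdot\nabla\omega_\eps}_1\le1/\eps$. For fixed $\theta$ and
$t$, let
\begin{equation*}
  K(s)=\int_{\R^d}G_\theta(z+s\theta,t)\,\omega_\eps(z)\,dz,
  \qquad s\in\R .
\end{equation*}
Putting one derivative on $G_\theta$ and the second on $\omega_\eps$, we
find $\abs{K'}\le LB$ and $\abs{K''}\le LB/\eps$. So
\eqref{eq:meanzero} and Taylor's formula give
\begin{align*}
  \int_0^\infty\{K(\rho)-K(0)\}\,d\lambda
  &=\int_0^\infty\{K(\rho)-K(0)-K'(0)\rho\}\,d\lambda\\
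  &\le\frac{LB}{2}\int_0^\infty
  \min\Bigl\{4\abs{\rho},\frac{\rho^2}{\eps}\Bigr\}\,d\lambda .
\end{align*}
Furthermore, $H(0,T)\le H(z,T)+B\abs{z}$ and $H(z,0)\le B\abs{z}$. Since
$\sigma(\Sd)=2d$, the average of \eqref{eq:H} therefore yields
\begin{equation}\label{eq:master}
  \norm{u(\cdot,T)-v(\cdot,T)}_1\le2\sqrt d\,B\eps
  +dLBT\int_0^\infty
  \min\Bigl\{4\abs{\rho},\frac{\rho^2}{\eps}\Bigr\}\,d\lambda
\end{equation}
for every $\eps>0$. Bounding the minimum by $\rho^2/\eps$ and optimizing
in $\eps$ gives the first inequality in \eqref{eq:stab}. The second is
\eqref{eq:R2}.

For general data we may assume by symmetry that $B=\abs{u_0}_{BV}$. Let
$\tilde v$ be the solution with filter $\Psi$ and data $u_0$, given by
Proposition~\ref{prop:exist}. Estimate $u-\tilde v$ by the case just
treated, and $\tilde v-v$ by part~\textbf{b}.
\end{proof}

It remains to construct solutions for unbounded filters. We use only
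part~\textbf{a} and \eqref{eq:master}, neither of which depends on
Proposition~\ref{prop:exist}.

\begin{proof}[Proof of Proposition~\ref{prop:exist} for unbounded $\Phi$]
Let $B=\abs{u_0}_{BV}$. Let $\Phi_n$ be $\min\{\Phi,n\}$ divided by its
integral, so that $\Phi_n\to\Phi$ in $L^1(0,\infty)$. Let $u_n$ be the
solution with filter $\Phi_n$ and data $u_0$. Sending $\eps\to0$ in
\eqref{eq:master} and using \eqref{eq:R1}, we obtain
\begin{equation*}
  \norm{u_n(\cdot,t)-u_k(\cdot,t)}_1
  \le4dLBt\norm{\Phi_n-\Phi_k}_{L^1(0,\infty)} .
\end{equation*}
Hence $u_n-u_0$ converges in $C([0,T];L^1)$ for every $T$. Call the
limit $u-u_0$. Then $\abs{u(\cdot,t)}_{BV}\le B$, so \eqref{eq:abs}
holds by \eqref{eq:opBV}. Changing first the filter and then the
function in \eqref{eq:jump}, we get
\begin{multline*}
  \norm{\dv^{\Phi_n}\F(u_n)-\dv^\Phi\F(u)}_1\\
  \le2dL\int_0^\infty\Bigl(B\abs{R_{\Phi_n}-R_\Phi}
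  +2\min\{BR_\Phi,\norm{u_n-u}_1\}\Bigr)\,d\lambda .
\end{multline*}
By \eqref{eq:R1} and dominated convergence, this tends to zero uniformly
on $[0,T]$. Thus $u$ is a solution.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of \eqref{eq:intro-stab} in the arXiv version of \cite{CKR}
uses that the flux terms of two Kuznetsov functionals with the same
filter cancel, as they do for a local equation. For $d=1$, $\F(u)=u$ and
an even mollifier $\omega$, the sum of these terms involves
\begin{equation*}
  \iint\abs{u(x)-v(z)}\int_0^\infty\Phi(r)
  \bigl\{\omega'(x-z-r)-\omega'(x-z+r)\bigr\}\,dr\,dx\,dz,
\end{equation*}
which is not zero in general. Estimating it leads to
$\int r(\Phi+\Psi)\,dr$ in place of $\int r\abs{\Phi-\Psi}\,dr$. That is
enough for the zero filter limit, but not for \eqref{eq:intro-stab}. No
such term arises in \eqref{eq:H}, because $u$ and $v$ jump together in
\eqref{eq:kato}.
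\end{remark}

\section{The zero filter limit}\label{sec:limit}

Fix a filter $\Phi$ and write $R=R_\Phi$. For $\alpha>0$, the filter
$\Phi_\alpha(r)=\Phi(r/\alpha)/\alpha$ has the inverse function
$R_\alpha(\lambda)=\alpha R(\alpha\lambda)$. Let $\ua$ be the solution
with filter $\Phi_\alpha$ and data $u_0$.

\begin{definition}
A bounded function $u\in C([0,\infty);L^1)$ is an \emph{entropy
solution} of $\pt u=\dv\F(u)$ with data $u_0$ if
\begin{equation}\label{eq:entropy}
\begin{split}
  \int_0^\infty\!\!\int_{\R^d}\Bigl\{\abs{u-k}\pt\varphi
  -\sign(u-k)\bigl(\F(u)-\F(k)\bigr)\cdot\nabla\varphi\Bigr\}\,dx\,dt&\\
  +\int_{\R^d}\abs{u_0-k}\varphi(x,0)\,dx&\ge0
\end{split}
\end{equation}
for all $k\in\R$ and all non-negative
$\varphi\in C_c^\infty(\R^d\times[0,\infty))$.
\end{definition}

For bounded functions, this is equivalent to requiring the entropy
inequality for all convex entropies, as is done in \cite{CKR}. By
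Kru\v{z}kov's theorem there is at most one entropy solution with given
data \cite{Kru,HR}.

\begin{theorem}\label{thm:limit}
Let $\Phi$ be a filter and $u_0\in L^1\cap L^\infty\cap BV$. As
$\alpha\to0$, $\ua$ converges in $C([0,T];L^1)$, for every $T>0$, to the
entropy solution $u$ with data $u_0$. If
$M:=\int_0^\infty r\Phi(r)\,dr<\infty$, then
\begin{equation}\label{eq:rate}
  \norm{\ua(\cdot,t)-u(\cdot,t)}_1
  \le4d^{3/4}\abs{u_0}_{BV}\sqrt{LM\alpha t}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~4.2]{CKR}, where $M<\infty$ is a standing
assumption of the section.

\begin{proof}
Let $B=\abs{u_0}_{BV}$. For fixed $\eps>0$, dominated convergence gives
\begin{equation*}
  e(\alpha):=\int_0^\infty
  \min\Bigl\{4R_\alpha,\frac{R_\alpha^2}{\eps}\Bigr\}\,d\lambda
  =\int_0^\infty\min\Bigl\{4R,\frac{\alpha R^2}{\eps}\Bigr\}\,d\lambda
  \to0\quad\text{as $\alpha\to0$}.
\end{equation*}
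Since $\abs{R_\alpha-R_\beta}\le\max\{R_\alpha,R_\beta\}$,
\eqref{eq:master} shows that
\begin{equation*}
  \sup_{t\le T}\norm{\ua(\cdot,t)-u_\beta(\cdot,t)}_1
  \le2\sqrt d\,B\eps+dLBT\bigl(e(\alpha)+e(\beta)\bigr).
\end{equation*}
As $\eps$ is arbitrary, $\ua$ converges in $C([0,T];L^1)$ to some $u$,
which is bounded by \eqref{eq:max}. If $M<\infty$, then
$\int r\abs{\Phi_\alpha-\Phi_\beta}\,dr\le(\alpha+\beta)M$, and
\eqref{eq:rate} follows from \eqref{eq:stab} as $\beta\to0$.

To identify $u$, let $Q_\theta(a)=\abs{g_\theta(a)-g_\theta(k)}$. Apply
\eqref{eq:kato} to $\ua$ and the constant $k$, multiply by $\varphi$,
and integrate:
\begin{equation*}
  \int_0^\infty\!\!\int_{\R^d}\Bigl\{\abs{\ua-k}\pt\varphi
  +\int_{\Sd}Q_\theta(\ua)\,\zeta_\alpha\,d\sigma\Bigr\}\,dx\,dt
  +\int_{\R^d}\abs{u_0-k}\varphi(x,0)\,dx\ge0,
\end{equation*}
where
\begin{equation*}
  \zeta_\alpha(x,t,\theta)=\int_0^\infty
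  \frac{\varphi(x-\alpha R\theta,t)-\varphi(x,t)}{\alpha}\,d\lambda .
\end{equation*}
For each $\lambda$, the difference quotient tends to
$-R\,\theta\cdot\nabla\varphi$ in $L^1(dx\,dt\,d\sigma)$, and its norm
is at most a constant times $R$. Since $\int R\,d\lambda=1$, it follows
that $\zeta_\alpha\to-\theta\cdot\nabla\varphi$ in that space. The
functions $Q_\theta(\ua)$ are uniformly bounded and converge locally in
$L^1$ to $Q_\theta(u)$, so we may pass to the limit. Finally, by
\eqref{eq:sigma} and the monotonicity of $g_\theta$,
\begin{equation*}
  \int_{\Sd}Q_\theta(a)\,\theta\,d\sigma
  =\sign(a-k)\bigl(\F(a)-\F(k)\bigr).
\end{equation*}
Hence $u$ satisfies \eqref{eq:entropy}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The exponential filter}

The first bound in \eqref{eq:stab} can be of smaller order than the
second. For $\Phi(r)=e^{-r}$ we have
$R_\alpha(\lambda)=\alpha(-\log(\alpha\lambda))_+$, and
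\begin{equation*}
  \norm{\partial_\alpha R_\alpha}_{L^2(0,\infty)}^2
  =\frac1\alpha\int_0^1(1+\log s)^2\,ds=\frac1\alpha .
\end{equation*}
Thus $\norm{R_\alpha-R_\beta}_{L^2}\le2|\sqrt\alpha-\sqrt\beta|$, and
\begin{equation*}
  \norm{\ua(\cdot,t)-u_\beta(\cdot,t)}_1
  \le4\sqrt2\,d^{3/4}\abs{u_0}_{BV}\sqrt{Lt}\,
  \bigl|\sqrt\alpha-\sqrt\beta\bigr| .
\end{equation*}
So the solution is locally Lipschitz in the filter size $\alpha>0$. The
second bound gives no more than H\"older continuity with exponent $1/2$,
because $\int r\abs{\Phi_\alpha-\Phi_\beta}\,dr\ge\abs{\alpha-\beta}$.

\subsection{A filter with a heavy tail}

The condition $M<\infty$ cannot simply be dropped from the error
estimate. Take $d=1$, $\F(u)=u$, $u_0=\chi_{(0,1)}$, and
$\Phi(r)=\gamma(1+r)^{-1-\gamma}$ with $0<\gamma<1/2$. The equation is
linear, and $\ua(x,t)=\mathbb{E}\,u_0(x+Z_t)$, where $Z$ is the compound
Poisson process with jump measure $-d\Phi_\alpha$. The entropy solution
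at time $1$ is $\chi_{(-1,0)}$. The mass of $\ua(\cdot,1)$ on
$(-\infty,-1)$ is at least the probability of a jump longer than $2$
before time $1$. Therefore
\begin{equation*}
  \norm{\ua(\cdot,1)-u(\cdot,1)}_1\ge1-e^{-\Phi_\alpha(2)}
  \ge c\,\alpha^\gamma,\qquad0<\alpha\le1,
\end{equation*}
for some $c>0$. The convergence in Theorem~\ref{thm:limit} holds, but it
is slower than $\sqrt\alpha$.

\end{document}
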